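# Sharp restriction inequalities and convergence to the real polarization near a Lagrangian submanifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tiba proved a leading-order lower bound for the mass of holomorphic sections of $L^k$ near a Bohr–Sommerfeld Lagrangian submanifold. He also gave a sufficient condition for such sections to become fibrewise constant. For every closed Lagrangian, we prove a lower bound that is sharp to all orders in $1/k$. The optimal constants are governed by the spectrum of a magnetic Schrödinger operator. We then compare the deficit in the leading-order inequality with the squared distance to the fibrewise constant sections, with the optimal constants $1/2$ and $1$. This gives a necessary and sufficient condition for convergence, with a rate.

## 1. Setting and results

Let $(M,\omega,J)$ be a Kähler manifold of complex dimension $n$, and put $dV=\omega^n/n!$. Let $L$ be a Hermitian holomorphic line bundle with curvature $-2i\omega$. Let $X\subset M$ be a closed smooth Lagrangian submanifold with Riemannian density $dv$. The bundle $L|_X$ is flat, and $X$ is *Bohr–Sommerfeld* if its holonomy is trivial. In that case we identify sections over $X$ with functions. We assume this condition only where stated.

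Fix a small $r_0>0$. For $r\le r_0$, the map $(x,y)\mapsto\exp_x(Jy)$ identifies $\{|y|<r\}\subset TX$ with the tube $T_r$ of radius $r$ around $X$. Let $\Pi$ be the projection onto $X$. The bundle $F=\Pi^*(L|_X)$ is flat and unitary, hence holomorphic.

Extend the section $1$ of $(L\otimes F^{-1})|_X$ to a nonvanishing section $s$ such that $\bar\partial s$ vanishes to infinite order on $X$ (an *almost holomorphic* extension, cf. [HW]). Put $\varphi=-\log|s|^2$. For a holomorphic section $f$ of $L^k$ we always write
$$f=us^k,\qquad a=f|_X .$$
Sections $(\Pi^*b)s^k$, abbreviated $bs^k$, are called *fibrewise constant*. Define
$$Z_{k,r}=\int_{\{y\in\mathbb R^n:\,|y|<r\}}e^{-2k|y|^2}dy,\qquad \|f\|^2=\frac1{Z_{k,r}}\int_{T_r}|f|^2dV .$$
Note that $Z_{k,r}\sim(\pi/2k)^{n/2}$ when $kr^2\to\infty$. Let $\mathcal H_{k,r}$ be the space of holomorphic sections on $T_r$ with finite norm. Let $\|a\|_j$ be the $H^j(X)$ norm and $(\cdot,\cdot)$ the $L^2(X)$ product.

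**Conventions.** Throughout, $k$ is large and $k^{-1/2}\le r\le r_0$. If $M$ is compact, Theorems 1 and 2 also allow $r=\infty$, with $T_\infty=M$. Constants, and the lower bound on $k$, may depend on the geometry and on fixed parameters such as $N,j,\varepsilon$. They never depend on $k$, $r$ or $f$.

### Previous results

The best results I know for arbitrary sections are the two main theorems of Tiba [T2], which build on [T1]. Both assume that $X$ is Bohr–Sommerfeld, that $f_k\in\mathcal H_{k,r_k}$, and that $kr_k^2\to\infty$.

* [T2, Theorem 2] states that $\liminf\|f_k\|^2\ge\liminf\|a_k\|_0^2$.
* [T2, Theorem 3] assumes also that $kr_k^3\to0$, that $\|f_k\|$ is bounded, and that the horizontal gradient satisfies
$$\|(\nabla^hu_k)s^k\|^2=o(k)\|f_k\|^2.\tag{$\star$}$$
It concludes that, for some functions $b_k$, the norm of $f_k-b_ks^k$ over the half tube $T_{r_k/2}$ tends to zero.

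More is known for Lagrangian states, which are special sections built from a fixed smooth amplitude on a Bohr–Sommerfeld $X$. They have complete asymptotic expansions [BPU, I], and Tiba recently computed the first correction term [T3]. The remainders involve high derivatives of the amplitude, so these expansions do not directly give inequalities for all sections. In Bargmann space, [PU] determines the bulk distribution of the singular values of the restriction map.

### New results

Let $A(v,w,z)=\langle \mathrm{II}(v,w),Jz\rangle$ be the symmetric cubic form of $X$. Let $\tau$ be its trace, the mean curvature form, which we identify with a vector field. Let $S_X,S_M$ be the scalar curvatures. On sections of $L^k|_X$ define
$$P=\left(\nabla+\tfrac i2\tau\right)^*\left(\nabla+\tfrac i2\tau\right)+V,\qquad V=\tfrac14S_X-\tfrac3{16}S_M-\tfrac1{12}|A|^2 .$$

**Theorem 1 (sharp inequality to all orders).** There are formally self-adjoint differential operators $B_j$ on $X$, with coefficients independent of $k$ and $r$, and with principal symbols $|\xi|^{2j}/(2^jj!)$. One has $B_0=1$ and $B_1=P/2$, and the following holds for every $N\ge0$.

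(a) Every $f\in\mathcal H_{k,r}$ satisfies
$$\|f\|^2\ge\sum_{j=0}^N\frac{(B_ja,a)}{k^j}+\frac{c\|a\|_{N+1}^2-C\|a\|_0^2}{k^{N+1}}-Ce^{-kr^2}\sum_{j=1}^N\frac{\|a\|_j^2}{k^j},$$
where $c>0$.

(b) There are an integer $\ell=\ell(N)$ and linear maps $E:C^\infty(X,L^k)\to\mathcal H_{k,r}$ such that $\|Eb|_X-b\|_0\le Ck^{-N-1}\|b\|_\ell$ and
$$\Big|\,\|Eb\|^2-\sum_{j=0}^Nk^{-j}(B_jb,b)\Big|\le C\big(k^{-N-1}+k^{-1}e^{-kr^2}\big)\|b\|_\ell^2 .$$

The case $N=0$ of (a) already strengthens [T2, Theorem 2]:
$$\delta(f):=\|f\|^2-\|a\|_0^2\ \ge\ k^{-1}\big(c\|a\|_1^2-C\|a\|_0^2\big).\tag{1}$$

Let $\Lambda_1\le\Lambda_2\le\cdots$ be the min–max values of $\|f\|^2/\|a\|_0^2$ on $\mathcal H_{k,r}$. Thus $\Lambda_j^{-1/2}$ are the singular values of the compact restriction map, and $\Lambda_1$ is the best constant in $\|f\|^2\ge\Lambda_1\|a\|_0^2$. Let $\lambda_1(k)\le\lambda_2(k)\le\cdots$ be the eigenvalues of $P$ on $L^k|_X$.

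**Theorem 2 (optimal constants).** For each fixed $j$,
$$\Lambda_j=1+\frac{\lambda_j(k)}{2k}+O\big(k^{-2}+k^{-1}e^{-kr^2}\big).$$
Suppose $X$ is Bohr–Sommerfeld and $r=r_k$ satisfies $kr_k^2/\log k\to\infty$. Then $\Lambda_j$ has a complete asymptotic expansion in integer powers of $1/k$. Its coefficients depend only on the germ of the data along $X$.

Now put
$$d(f)=\|f-as^k\|,\qquad d_*(f)=\min_{b\in L^2(X,L^k)}\|f-bs^k\|.$$

**Theorem 3 (sharp stability).** For every $\varepsilon\in(0,\frac14)$ and every $f\in\mathcal H_{k,r}$,
$$\left(\tfrac12-\varepsilon\right)\delta(f)-\frac{C_\varepsilon}k\|a\|_0^2\ \le\ d_*(f)^2\ \le\ d(f)^2\ \le\ (1+\varepsilon)\delta(f)+\frac{C_\varepsilon}k\|a\|_0^2 .\tag{2}$$
The constants $\frac12$ and $1$ are optimal, and so is the order $1/k$ of both errors. Moreover, for every $N$,
$$d_*(f)^2\le Ck^{-1}\|(\nabla^hu)s^k\|^2+C_Nk^{-N}\|f\|^2.\tag{3}$$

**Corollary 4 (convergence).** Let $k^{-1/2}\le r_k\le r_0$, and let $f_k\in\mathcal H_{k,r_k}$ have bounded norms.

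1. The conditions $d_*(f_k)\to0$, $d(f_k)\to0$ and $\delta(f_k)\to0$ are equivalent. They follow from $(\star)$ but do not imply it.
2. If $\delta(f_k)=O(1/k)$, then $d(f_k)=O(k^{-1/2})$. If also $X$ is Bohr–Sommerfeld, there is a fixed $b\in H^1(X)$ with $\|f_k-bs^k\|\to0$ along a subsequence.
3. Suppose $X$ is Bohr–Sommerfeld, $f_k$ attains $\Lambda_1$, and $\|a_k\|_0=1$. Then there are $b_k$ in the lowest eigenspace of $P$ with
$$\|a_k-b_k\|_1^2+\|f_k-b_ks^k\|^2\le C\big(k^{-1}+e^{-kr_k^2}\big).$$

Thus the conclusion of [T2, Theorem 3] holds on the whole tube, with the explicit choice $b_k=f_k|_X$. It needs neither the Bohr–Sommerfeld condition nor the two limit conditions on $r_k$, and $(\star)$ is replaced by an exact criterion.

In the Bohr–Sommerfeld case, $-P/2$ is the first correction term of [T3, Theorem 2], written in magnetic form. We derive it independently, but claim no novelty for that formula. The construction in Theorem 1(b) is standard; compare [T2, §2] and [SY]. Our guide is the flat Segal–Bargmann identity $\|f\|^2=(e^{-\Delta/2k}a,a)$, for which see [Ha]. Here and below $\Delta=\operatorname{div}\operatorname{grad}$.

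## 2. Local structure

In parallel unit frames, the transition functions of $F^k$ are constants. Scalar differential operators therefore act on its sections. By a fixed partition of unity, the Sobolev, elliptic and Gårding estimates on $X$ hold uniformly in $k$. We use Gårding's inequality in this form: a symmetric operator $B$ of order $2j$ with principal symbol at least $c|\xi|^{2j}$ satisfies $(Ba,a)\ge c'\|a\|_j^2-C\|a\|_0^2$. The constants are uniform when the coefficients are bounded in $C^\infty$.

On $X$ we have $\nabla s=0$, since $s$ is parallel along $X$ and $\bar\partial s=0$ there. Hence $\varphi$ and $d\varphi$ vanish on $X$. The curvature condition gives
$$\nabla^2\varphi(v,w)+\nabla^2\varphi(Jv,Jw)=4\langle v,w\rangle\quad\text{to infinite order on }X.\tag{4}$$
So $\varphi=2|y|^2+\psi$ with $\psi=O(|y|^3)$. We take $r_0$ so small that $\varphi\ge|y|^2$ and $|y|^2$ is strictly plurisubharmonic on $T_{r_0}$. Then $T_{r_0}$ is Stein.

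Write $dV=\Theta\,dv\,dy$ and $W=\Theta e^{-k\psi}$. Let $\gamma_r$ be the probability measure $Z_{k,r}^{-1}e^{-2k|y|^2}1_{|y|<r}\,dy$. For $r\le r_0$,
$$\|f\|^2=\iint W|u|^2\,d\gamma_r\,dv .$$

Set $r'=\min(r,k^{-2/5})$ and $K=k^{1/3}$. Then $Z_{k,r'}/Z_{k,r}=1-O(k^{-\infty})$. Since $|\partial^\alpha\psi|\le C|y|^{\max(3-|\alpha|,0)}$, on $T_{r'}$ we have
$$W=1+O(k^{-1/5}),\qquad|\partial^\alpha W|\le C_\alpha K^{|\alpha|},\qquad K|y|\le k^{-1/15}.\tag{5}$$

Choose a local orthonormal frame $e_j$ of $TX$ and write $y=\sum y_je_j$. Let $e_j$ act in $x$ at fixed $(y_1,\dots,y_n)$. Holomorphicity of $f$ reads $\bar\partial u=-k\beta u$, where $\beta=\bar\partial s/s$. Since $\partial_{y_j}=Je_j$ on $X$, this equation takes the form
$$\partial_{y_j}u=ie_ju+\sum_lc_{jl}\,e_lu+k\beta_ju.\tag{6}$$
The functions $c_{jl},\beta_j$ are smooth and independent of $k$. We have $c_{jl}=O(|y|)$, and $\beta_j$ vanishes to infinite order on $X$. On $T_{r'}$, every derivative of $k\beta_j$ is therefore $O(k^{-\infty})$.

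By (6), the Taylor series of $u$ in $y$ is $\sum_pU_pa$. Here $U_pa$ is homogeneous of degree $p$ in $y$, and $U_p$ is a differential operator of order $p$ on $X$. It is independent of $k$ and has principal symbol $(-\xi\cdot y)^p/p!$. The same series is the Taylor series of any almost holomorphic extension of $a$.

## 3. Proof of Theorem 1

The idea is that a high power of the fibre Laplacian, applied to $W|u|^2$, is almost nonnegative after integration over $X$. This gives a one-sided bound on a Taylor remainder, with no regularity assumption on $a$.

Let $\mathcal M_t[g]$ be the integral over $X$ of the mean of $g$ on the sphere $|y|=t$. With $\mathcal L=\partial_t^2+\frac{n-1}t\partial_t$, we have $\mathcal L\mathcal M_t[g]=\mathcal M_t[\Delta_yg]$. Put
$$I(t)=\mathcal M_t[W|u|^2],\qquad I_p(t)=\mathcal M_t\Big[\sum_{j\le p}|\nabla^ju|^2\Big].$$
By (5), $I$ and $I_0$ are comparable on $[0,r')$.

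**Lemma 5.** For each $m\ge1$, we have $\mathcal L^mI\ge-C_mK^{2m}I$ on $[0,r')$. Also,
$$I_p(\rho)\le CI_p(t)\qquad(p=0,1;\ \ 0\le\rho\le t<r').\tag{7}$$

*Proof.* Induction using (6) gives
$$\partial_y^\alpha u=(ie)^\alpha u+R_\alpha u.\tag{8}$$
Here $R_\alpha$ is a differential operator in $x$ of order at most $|\alpha|$. Its coefficients are uniformly bounded in $C^\infty$, and those of order $|\alpha|$ are $O(|y|)$. In particular, $\sum_{j\le p}|\nabla^ju|^2$ is comparable in each chart to $\sum_{|\alpha|\le p}|e^\alpha u|^2$.

Use a finite partition of unity $\{\chi\}$ on $X$. Integration by parts in $x$ at fixed $y$ produces no boundary terms. One such integration gives $I_p\le C(I_{p-1}I_{p+1})^{1/2}$, and hence
$$I_p\le CI_0^{1-p/m}I_m^{p/m}\qquad(0\le p\le m).\tag{9}$$

Expand $\Delta_y^m(Wu\bar u)$ by Leibniz's rule and substitute (8). Integrate by parts in $x$ until neither $u$ nor $\bar u$ carries more than $m$ derivatives. Modulo lower-order terms, the operators $ie_j$ are symmetric and commute. So the $4^m$ ways of distributing $\partial_{y_{j_1}}^2\cdots\partial_{y_{j_m}}^2$ between $u$ and $\bar u$ all give the same leading term. Using (5), we obtain
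$$\mathcal L^mI\ge4^m\sum_\chi\sum_{j_1,\dots,j_m}\mathcal M_t\big[\chi W|e_{j_1}\cdots e_{j_m}u|^2\big]-CtI_m-C\!\!\sum_{\substack{p,q\le m\\p+q<2m}}\!\!K^{2m-p-q}\sqrt{I_pI_q}.$$
The first term is at least $cI_m-CI_{m-1}$, and $t\le k^{-2/5}$. By (9), each term of the last sum is at most $C(K^{2m}I_0)^{1-\theta}I_m^\theta$ with $\theta=(p+q)/2m<1$. The term $I_{m-1}$ is of the same type. Young's inequality gives $\mathcal L^mI\ge c'I_m-CK^{2m}I_0$, which proves the first claim.

Next let $g_1=\sum_\chi\mathcal M_t[\chi(|u|^2+\sum_l|e_lu|^2)]$, which is comparable to $I_1$. The same calculation with one Laplacian gives
$$\mathcal Lg_1\ge cI_2-CtI_2-C\sqrt{I_1I_2}\ge-C'g_1.$$
Thus both $g=I$ and $g=g_1$ satisfy $\mathcal Lg\ge-CK^2g$ and $g'(0)=0$. Integrating twice gives $g(t)\ge g(\rho)-CK^2t^2\sup_{[0,t]}g$. Since $Kt\le k^{-1/15}$, we get $\sup_{[0,t]}g\le2g(t)$. This proves (7). ∎

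**The Taylor remainder.** Fix $m=8(N+2)$, and let $\mathcal T$ be the Taylor polynomial of $I$ of degree less than $2m$. The operator
$$\mathcal Gg(t)=\int_0^t\sigma^{1-n}\int_0^\sigma\rho^{n-1}g(\rho)\,d\rho\,d\sigma$$
preserves positivity, and $g=g(0)+\mathcal G\mathcal Lg$ for smooth even $g$. Iteration gives Pizzetti's formula $I=\mathcal T+\mathcal G^m\mathcal L^mI$. By Lemma 5, the remainder is at least $-C(Kt)^{2m}I(t)$. Integrating and using (5), we obtain
$$(1+Ck^{-N-2})\|f\|^2\ge\int\mathcal T(|y|)\,d\gamma_{r'}.\tag{10}$$

**The operators $B_j$.** The Taylor series of $W$ is $\sum k^lW_{l,\nu}$. Here $W_{l,\nu}$ is independent of $k$ and homogeneous in $y$ of degree $\nu\ge3l$, and $W_{0,0}=1$.

Give the term $k^lW_{l,\nu}U_pa\,\overline{U_qa}$ the *degree* $\nu+p+q$ and the *weight* $\nu+p+q-2l$. The degree lies between the weight and three times the weight. Terms of odd weight integrate to zero. Define $B_j$ by the finite sum
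$$k^{-j}(B_ja,a)=\sum_{\text{weight}=2j}\iint k^lW_{l,\nu}\,U_pa\,\overline{U_qa}\;d\gamma_\infty\,dv .\tag{11}$$
By scaling, $B_j$ is independent of $k$. In this sum $p+q\le2j$, with equality only when $l=\nu=0$. So the principal symbol of $B_j$ is
$$k^j\int\frac{(2\xi\cdot y)^{2j}}{(2j)!}\,d\gamma_\infty=\frac{|\xi|^{2j}}{2^jj!}.$$

Define $B_j'$ in the same way, but use $\gamma_{r'}$ and keep only the terms of degree less than $2m$. The right side of (10) then equals $\sum_{j<m}k^{-j}(B_j'a,a)$. Since $kr'^2\ge1$, these operators have three properties.

* $B_0'=1$.
* For $j<m$, the coefficients of $B'_j$ are bounded in $C^\infty$, and its principal symbol is at least $c|\xi|^{2j}$.
* For $1\le j\le N$, no term has been discarded. Comparing Gaussian moments gives $|((B_j'-B_j)a,a)|\le Ce^{-kr'^2}\|a\|_j^2$.

**Proof of (a).** Apply Gårding's inequality to $B_j'$ for $N<j<m$. This gives (a), except for the factor $1+Ck^{-N-2}$ in (10) and for $e^{-kr'^2}$ in place of $e^{-kr^2}$. These two exponentials differ by $O(k^{-\infty})$. Both discrepancies therefore cost at most $Ck^{-N-2}\|a\|_{N+1}^2$, which is absorbed by decreasing $c$.

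**Proof of (b).** Take a large $p_0\ge2m$ and a cutoff $\chi_0$ supported in $T_{r_0}$ and equal to $1$ near $X$. Put
$$\tilde b=\sum_{p\le p_0}U_pb,\qquad g=\chi_0\tilde bs^k.$$
For $\ell$ large,
$$|\bar\partial g|\le Ck|y|^{p_0}e^{-k|y|^2/2}\|b\|_\ell\le Ck^{1-p_0/2}\|b\|_\ell .$$

Work on the Stein manifold $T_{r_0}$, or on $M$ if $r=\infty$. There $2k\omega+\mathrm{Ric}\ge\omega$. By Hörmander's estimate [D, VIII.6.1], the minimal solution of $\bar\partial v=\bar\partial g$ satisfies $\|v\|_{L^2}\le C\|\bar\partial g\|_{L^2}$. The interior estimate on balls of radius $1/k$ [Hö, Lemma 15.1.8] gives
$$\sup_X|v|\le C\big(k^{-1}\sup|\bar\partial g|+k^n\|v\|_{L^2}\big).$$
For $p_0$ large, both $\|v\|$ and $\sup_X|v|$ are $O(k^{-N-1})\|b\|_\ell$. Set $Eb=g-v$.

The region $|y|\ge k^{-2/5}$ contributes $O(k^{-\infty})\|b\|_\ell^2$ to $\|g\|^2$. On $T_{r'}$, the function $W|\tilde b|^2$ differs from its Taylor polynomial of degree less than $2m$ by $O((K|y|)^{2m})\|b\|_\ell^2$. Hence
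$$\|g\|^2=\sum_{j<m}k^{-j}(B_j'b,b)+O(k^{-N-2})\|b\|_\ell^2,$$
and (b) follows from the three properties of $B'_j$.

**Computation of $B_1$.** Write $\log\Theta=h_1+h_2+\cdots$ and $\psi=\varphi_3+\varphi_4+\cdots$ as sums of homogeneous terms in $y$. Let $R$ be the curvature tensor of $M$, and put $A_y=A(y,\cdot,\cdot)$. Up to $O(|y|^3)$, the Jacobi fields along a normal geodesic are
$$e_j-A_ye_j-\tfrac12R(e_j,Jy)Jy,\qquad Je_j-\tfrac16R(Je_j,Jy)Jy .$$
Taking their determinant gives $h_1=-\tau(y)$ and
$$h_2=-\tfrac12\Big(|A_y|^2+\sum_jR(e_j,Jy,Jy,e_j)+\tfrac13\sum_jR(Je_j,Jy,Jy,Je_j)\Big).$$
Put $\sigma=\sum R(e_j,e_l,e_l,e_j)$ and $\sigma'=\sum R(e_j,Je_l,Je_l,e_j)$. Then $S_M=2\sigma+2\sigma'$, and the Gauss equation is $S_X=\sigma+|\tau|^2-|A|^2$. Therefore
$$\kappa:=-\Delta_yh_2=|A|^2+\sigma'+\tfrac13\sigma=\tfrac12S_M-\tfrac23S_X+\tfrac23|\tau|^2+\tfrac13|A|^2 .$$

On $X$ the tensor $\nabla^3\varphi$ is symmetric, because $d\varphi=0$. For $Y$ tangent to $X$ we have $\nabla^2\varphi(Y,\cdot)=0$. Differentiating this along $X$ gives $\nabla^3\varphi(y,y,Jy)=-4A(y,y,y)$. Differentiating (4) then gives $\nabla^3\varphi(Jy,Jy,Jy)=4A(y,y,y)$. Thus $\varphi_3=\frac23A(y,y,y)$.

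In our coordinates, $\Delta_M|y|^2=2n+2y\cdot\nabla_y\log\Theta$. The inverse metric has $yy$-block $1+O(|y|^2)$ and $xy$-block $O(|y|)$. So for $q$ homogeneous of degree $j$ in $y$,
$$\Delta_Mq=\Delta_yq-\tau\cdot\nabla_yq+O(|y|^j).$$
By (4), $\Delta_M\varphi=4n$ to infinite order on $X$. The terms of degree two give $\Delta_y\varphi_4=2A(\tau,y,y)-8h_2$. Hence $\Delta_y^2\varphi_4=4|\tau|^2+8\kappa$.

Put $y=z/(2\sqrt k)$, so that $z$ is a standard Gaussian vector under $\gamma_\infty$. The terms of $W$ of weights one and two are $(4k)^{-1/2}w_1$ and $(4k)^{-1}w_2$, where
$$w_1=-\tau(z)-\tfrac16A(z,z,z),\qquad w_2=h_2(z)-\tfrac14\varphi_4(z)+\tfrac12w_1^2 .$$
The Gaussian moments are
$$\mathbb E[w_1z]=-\tfrac32\tau,\quad\mathbb Ew_1^2=\tfrac94|\tau|^2+\tfrac16|A|^2,\quad\mathbb Eh_2=-\tfrac12\kappa,\quad\mathbb E\varphi_4=\tfrac12|\tau|^2+\kappa .$$
They give $\mathbb Ew_2=2V+\frac12|\tau|^2$.

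Finally, $U_1a=i\nabla_{y}a$, the derivative being along $y\in T_xX$. The ambient Hessian of $u$ is complex bilinear on $X$, so
$$U_2a=-\tfrac12\nabla^2a(y,y)+\tfrac i2A(y,y,\nabla a).$$
Put $\jmath=\operatorname{Re}(i\bar a\nabla_\tau a)$. Formula (11) becomes
$$\begin{aligned}4(B_1a,a)&=\int_X\Big(|\nabla a|^2-\operatorname{Re}(\bar a\Delta a)+\jmath-3\jmath+\big(2V+\tfrac12|\tau|^2\big)|a|^2\Big)dv\\&=2\int_X\Big(\big|\nabla a+\tfrac i2\tau a\big|^2+V|a|^2\Big)dv .\end{aligned}$$
Thus $B_1=P/2$, and Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

Put $\eta=k^{-1}+e^{-kr^2}$. The eigenvalue $\lambda_j(k)$ is at least $\min V$. Testing on sections supported in one chart shows that it is bounded above uniformly in $k$. By elliptic regularity, $\|b\|_\ell\le C\|b\|_0$ on the span of the first $j$ eigensections. Theorem 1(b) with $N=1$ then gives
$$\Lambda_j\le1+\frac{\lambda_j(k)}{2k}+\frac{C\eta}k .$$

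Conversely, let $f$ lie in the span of the first $j$ singular vectors of the restriction map. Then $\|f\|^2\le\Lambda_j\|a\|_0^2$, so (1) gives $\|a\|_1\le C\|a\|_0$. Theorem 1(a) with $N=1$ yields
$$(Pa,a)\le\big(2k(\Lambda_j-1)+C\eta\big)\|a\|_0^2.\tag{12}$$
These restrictions $a$ form a $j$-dimensional space, so min–max gives the matching lower bound on $\Lambda_j$.

Now let $X$ be Bohr–Sommerfeld, so that $\lambda_j$ is independent of $k$, and let $kr_k^2/\log k\to\infty$. Fix $N\ge1$ and put $h=1/k$. The operator $P_h=\sum_{p=1}^Nh^{p-1}B_p$ is elliptic, self-adjoint and bounded below. Call its eigenvalues $\mu_j(h)$. Gårding's inequality gives $P_h\ge B_1-Ch$. Together with testing on eigenfunctions of $B_1$, this shows $\mu_j(h)=\lambda_j/2+O(h)$.

Since $e^{-kr_k^2}=O(k^{-\infty})$, the last term in Theorem 1(a) is absorbed by the $H^{N+1}$ term. Thus
$$\Lambda_j\ge1+h\mu_j(h)-Ch^{N+1}.\tag{13}$$

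Choose $j'\ge j$ with $\lambda_{j'}<\lambda_{j'+1}$. Let $Y$ be the span of the first $j'$ eigenfunctions of $B_1$. We construct polynomials in $h$,
$$Q_h=\sum_p h^pQ^{(p)}:Y\to C^\infty(X),\qquad H_h=\sum_p h^pH^{(p)}\in\operatorname{End}Y,$$
such that $P_hQ_h=Q_hH_h+O(h^N)$. Take $Q^{(0)}$ to be the inclusion and $H^{(0)}=B_1|_Y$. At step $p$ we must solve
$$B_1Q^{(p)}-Q^{(p)}H^{(0)}-H^{(p)}=\text{known smooth terms}.$$
This has a solution with $Q^{(p)}Y\perp Y$, because the spectra of $B_1$ on $Y$ and $Y^\perp$ are disjoint.

With respect to $Q_hY\oplus(Q_hY)^\perp$, the off-diagonal blocks of $P_h$ have norm $O(h^N)$. Deleting them changes each eigenvalue by $O(h^N)$. The first block is unitarily equivalent to the analytic Hermitian matrix
$$(Q_h^*Q_h)^{-1/2}\,Q_h^*P_hQ_h\,(Q_h^*Q_h)^{-1/2}.$$
Its eigenvalues tend to $\lambda_1/2,\dots,\lambda_{j'}/2$, whereas $\mu_{j'+1}(h)\to\lambda_{j'+1}/2$. They therefore equal $\mu_1(h),\dots,\mu_{j'}(h)$ up to $O(h^N)$.

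By Rellich's theorem [K, II.6.1], the eigenvalues of an analytic Hermitian family can be chosen analytic in $h$. Their order is then constant for small $h>0$. All Sobolev norms are uniformly equivalent on $Q_hY$, so Theorem 1(b) gives the reverse of (13), up to $O(h^{N+1})$. Hence $\Lambda_j$ is a polynomial in $h$ determined by $B_1,\dots,B_N$, up to $O(h^{N+1})$. Since $N$ is arbitrary, the theorem follows. ∎

## 5. Proof of the inequalities in Theorem 3

We first prove (2) for $r\le k^{-2/5}$. Put
$$v=u-\Pi^*a,\qquad D^2=d^2+|\delta|+k^{-1}\|a\|_0^2 .$$
By (1),
$$k^{-1}\|a\|_1^2\le CD^2,\qquad|\delta|\le\delta+Ck^{-1}\|a\|_0^2.\tag{14}$$
Call a quantity *negligible* if it is $O(k^{-1/2}\|a\|_0D+k^{-1/5}D^2)$.

**Step 1: removing the weight.** Define $\hat\delta,\hat d,\hat d_*$ by replacing $W$ with $1$. By (5), the differences $d^2-\hat d^2$ and $d_*^2-\hat d_*^2$ are negligible. Also
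$$W=1+(h_1-k\varphi_3)+O(|y|^2+k^2|y|^6),$$
and the middle term is odd in $y$. So both $\int(W-1)\,d\gamma_r$ and $\int(W-1)^2d\gamma_r$ are $O(1/k)$ on each fibre. It follows that
$$\delta-\hat\delta=\iint(W-1)\big(|a|^2+2\operatorname{Re}(v\bar a)+|v|^2\big)\,d\gamma_r\,dv$$
is negligible.

**Step 2: a contour-shift identity.** On the unit sphere bundle $SX$, put $u_t(x,\theta)=u(x,t\theta)$ for $|t|<r$. Normalize the Liouville measure so that $\|u_t\|_S^2=I_0(|t|)$. Let $G$ be the geodesic vector field. It preserves this measure, so $iG$ is symmetric.

The horizontal lift of $e_j$ is $e_j+O(|y|)\partial_y$. Hence (6) gives
$$\|\partial_tu_t-iGu_t\|_S\le C|t|\,I_1(|t|)^{1/2}.$$
Let $t_0,\sigma\ge0$ and $\rho=t_0+\sigma<r$. In the following derivative the two $iG$ terms cancel, and (7) bounds the rest:
$$\Big|\frac d{d\sigma}\langle u_{t_0+\sigma},u_{t_0-\sigma}\rangle_S\Big|\le C\rho\sqrt{I_0(\rho)I_1(\rho)}.$$
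Put $\mathcal R(t)=\int_{t/2}^t\rho\sqrt{I_0I_1}\,d\rho$. By (7), the same integral over $[0,t]$ is at most $C\mathcal R(t)$. Taking $t_0=0$ and then $t_0=t/2$, we obtain
$$\langle u_t,u_{-t}\rangle_S=\|a\|_0^2+O(\mathcal R(t)),\qquad\langle u_t,u_0\rangle_S=I_0(t/2)+O(\mathcal R(t)).$$

The first identity says
$$I_0(t)-\|a\|_0^2=\tfrac12\|u_t-u_{-t}\|_S^2+O(\mathcal R(t)).\tag{15}$$
In particular, $I_0(t/2)\ge\|a\|_0^2-C\mathcal R(t)$. The second identity then gives
$$\|u_t-u_0\|_S^2\le I_0(t)-\|a\|_0^2+C\mathcal R(t).\tag{16}$$
For every $b\in L^2(X,L^k)$, the symmetry $\theta\mapsto-\theta$ gives $\|u_t-u_{-t}\|_S\le2\|u_t-b\|_S$. Integrating (15) and (16), we find
$$\hat\delta\le2\hat d_*^2+C\mathcal E,\qquad\hat d^2\le\hat\delta+C\mathcal E,\qquad\text{where }\mathcal E=\int\mathcal R(|y|)\,d\gamma_r.\tag{17}$$

**Step 3: $\mathcal E$ is negligible.** Put
$$\zeta(\rho)=\int_\rho^re^{-kt^2}dt\le Ck^{-1/2}e^{-k\rho^2}.$$
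Interchange the integrations in $\mathcal E$. Use $t\le2\rho$ and $\int_\rho^re^{-2kt^2}dt\le e^{-k\rho^2}\zeta(\rho)$. Cauchy–Schwarz then gives
$$\mathcal E^2\le C\Big(\iint|y|^2|u|^2d\gamma_r\,dv\Big)\Big(\frac1{Z_{k,r}}\int_{T_r}\zeta(|y|)^2\big(|u|^2+|\nabla u|^2\big)dV\Big).$$
The first factor is at most $C(k^{-1}\|a\|_0^2+k^{-4/5}d^2)$.

For a compactly supported Lipschitz section $w$ of the flat bundle $F^k$, Stokes' theorem and $d\omega=0$ give $\int|\nabla w|^2=2\int|\bar\partial w|^2$. Apply this to $w=(\zeta-\epsilon)_+v$ and let $\epsilon\downarrow0$. The result is
$$\int\zeta^2|\nabla v|^2dV\le C\int\big(\zeta^2|\bar\partial v|^2+e^{-2k|y|^2}|v|^2\big)dV .$$
Since $|\bar\partial v|\le C(|u|+|\nabla a|)$, the second factor is at most $C(d^2+k^{-1}\|a\|_1^2)\le CD^2$. Thus $\mathcal E$ is negligible.

For any fixed $\eta>0$ and large $k$, a negligible quantity is at most $\eta D^2+C_\eta k^{-1}\|a\|_0^2$. So (17) gives
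$$d^2\le\delta+\eta D^2+\frac{C_\eta}k\|a\|_0^2,\qquad\delta\le2d_*^2+\eta D^2+\frac{C_\eta}k\|a\|_0^2 .$$
For small $\eta$, the first inequality and (14) give the upper bound in (2). Inserting that bound into the second inequality gives the lower bound.

**Step 4: larger tubes.** Let $r>r'=k^{-2/5}$, and use primes for quantities on $T_{r'}$. Put
$$z=Z_{k,r'}/Z_{k,r}=1-O(k^{-\infty}),\qquad\Omega=Z_{k,r}^{-1}\int_{T_r\setminus T_{r'}}|f|^2dV.$$
Then $\delta=z\delta'+\Omega-(1-z)\|a\|_0^2$. The norm of $bs^k$ over $T_r\setminus T_{r'}$ is $O(k^{-\infty})\|b\|_0$. The minimizer $b$ defining $d_*$ satisfies $\|b\|_0\le C\|bs^k\|\le C\|f\|$. Hence
$$d^2\le z(d')^2+(1+\varepsilon)\Omega+C_\varepsilon k^{-2}\|a\|_0^2,$$
$$d_*^2\ge z(d'_*)^2+\tfrac12\Omega-Ck^{-2}\big(\delta+\|a\|_0^2\big).$$
So (2) on $T_{r'}$ implies (2) on $T_r$, after renaming $\varepsilon$.

**Proof of (3).** Write $[g]=\|gs^k\|$. We first integrate only over $T_\rho$ with $r/2\le\rho<r$, so that all norms are finite.

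On each fibre the weight is $e^{-\Phi}$, where $\Phi=k\varphi-\log\Theta$. For small $r_0$ and large $k$, we have $\nabla_y^2\Phi\ge k$ and $y\cdot\nabla_y\Phi\ge k|y|^2-C$. Let $b$ be the weighted fibre mean of $u$, and put $w=u-b$. Under this Hessian bound on a convex set, the Brascamp–Lieb inequality [BL] gives
$$[w]^2\le k^{-1}[\partial_yu]^2,\tag{18}$$
where $\partial_yu$ is the fibre gradient.

The integral of $\operatorname{div}_y(y|w|^2e^{-\Phi})$ over each fibre ball is nonnegative. Hence
$$k\,[|y|w]^2\le C[w]^2+2\,[|y|w]\,[\partial_yu].$$
With (18), this gives $k[|y|w]\le C[\partial_yu]$.

By (6), $|\partial_yu|\le C(|\nabla^hu|+k|\beta||u|)$. Split $u=w+b$. Use $|\beta|\le Cr_0|y|$ on $w$, and the infinite-order vanishing of $\beta$ on $b$. We obtain
$$[\partial_yu]\le C[\nabla^hu]+Cr_0[\partial_yu]+O(k^{-\infty})\|f\|.$$
Here $C$ stays bounded as $r_0$ decreases, so the middle term can be absorbed. Insert the result into (18) and let $\rho\uparrow r$. The fibre means converge in $L^2(X)$, and (3) follows. ∎

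## 6. Sharpness and proof of Corollary 4

**The constants $\frac12$ and $1$.** Take $M=\mathbb C^n/2\pi\mathbb Z^n$, $X=\{y=0\}$, $\varphi=2|y|^2$ and $r=r_0$. Let $u_k=e^{i\xi_k\cdot(x+iy)}$, where $\xi_k\in\mathbb Z^n$ and $e^{|\xi_k|^2/4k}\to q>1$. Gaussian integration gives
$$\delta/\|a\|_0^2\to q^2-1,\qquad d_*^2/\|a\|_0^2\to q^2-q .$$
The limiting ratio $d_*^2/\delta$ is $q/(q+1)$, which takes every value in $(\frac12,1)$. So neither constant can be improved.

**The errors of order $1/k$.** Again take $r=r_0$. In the next two examples $s$ can be chosen holomorphic and $f$ is fibrewise constant, so $d=0$. Stirling's formula gives the deficits.

* For the unit circle in $\mathbb C$ with weight $e^{-k|z|^2}$ and $f=z^k$, we have $\delta\sim\|a\|_0^2/(12k)$.
* For the equator in $\mathbb{CP}^1$ with weight $(1+|z|^2)^{-k}$, $k$ even and $f=z^{k/2}$, we have $\delta\sim-3\|a\|_0^2/(4k)$.

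The first example shows that the error in the lower bound of (2) cannot be $o(1/k)$. The second shows the same for the upper bound. This completes the proof of Theorem 3. ∎

**Proof of Corollary 4.** By (1), $\|a_k\|_0$ is bounded and $\delta(f_k)\ge-C/k$. The equivalence in part 1 now follows from (2). By (3), condition $(\star)$ implies $d_*(f_k)\to0$.

To see that $(\star)$ is not necessary, use the flat example with any radii satisfying $kr_k^2\to\infty$. Choose $\xi_k$ with $|\xi_k|/\sqrt k\to\infty$ and $|\xi_k|=o(kr_k)$, and put
$$u_k=1+\frac{\sqrt k}{|\xi_k|}\,e^{-|\xi_k|^2/4k}\,e^{i\xi_k\cdot(x+iy)}.$$
Then $d(f_k)\to0$ and $\|f_k\|^2\to\operatorname{vol}X$. However, $\|(\nabla^hu_k)s^k\|^2\sim k\operatorname{vol}X$.

In part 2, the rate follows from (2). By (1), the $a_k$ are bounded in $H^1$. In the Bohr–Sommerfeld case a subsequence therefore converges in $L^2$ to some $b\in H^1(X)$, and $\|(a_k-b)s^k\|\le C\|a_k-b\|_0\to0$.

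In part 3, let $b_k$ be the projection of $a_k$ onto the lowest eigenspace of $P$. The spectral gap, (12) and Theorem 2 give
$$c\|a_k-b_k\|_1^2\le((P-\lambda_1)a_k,a_k)\le C\big(k^{-1}+e^{-kr_k^2}\big).$$
Since $\delta(f_k)=\Lambda_1-1=O(1/k)$, part 2 gives $d(f_k)^2=O(1/k)$. The claim follows by the triangle inequality. ∎
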